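\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\title{Nine Inputs Need Twenty-Five Comparators\\ (and Ten Need Twenty-Nine): A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a computer-free proof that every sorting network on 9 inputs has at least 25 comparators, and hence that every sorting network on 10 inputs has at least 29. These bounds, first obtained by Codish, Cruz-Filipe, Frank and Schneider-Kamp through a large computation, match the networks of Floyd and Waksman. We label each wire with the fewest ones that make it 1 and the fewest zeros that make it 0. Either label alone accounts for twenty comparators, and the interplay of the two forces five more. The proof enumerates no networks and uses no optimal size for fewer inputs.
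\end{abstract}

\section{Introduction}

A sorting network sorts its inputs by a sequence of compare-and-exchange operations that is fixed in advance. The optimal-size problem asks for the least number $S(n)$ of such operations, called comparators, that suffices for $n$ inputs.

Floyd and Knuth~\cite{FK} determined $S(n)$ for $n\le 8$, using a computer for $n=7$. The next two values, $S(9)=25$ and $S(10)=29$, are due to Codish, Cruz-Filipe, Frank and Schneider-Kamp~\cite{CCFS}. Their proof generates network prefixes up to subsumption, with $914{,}444$ representatives at the widest point, and took more than a week on a cluster. Cruz-Filipe and Schneider-Kamp~\cite{CS} then built a certified checker for it. Harder~\cite{Harder} generalized a bound of Van Voorhis~\cite{VV} to obtain a much more efficient search, which also settles $n=11$ and $n=12$. Computer-assisted results of Tomar for $n=13,14,16$ are reported in~\cite{Median}. As far as we know, every earlier proof of $S(9)=25$ rests on a computer search.

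We replace the search by a count. The starting point is Alekseyev's lower bound for selection networks~\cite{Alekseyev}, presented in \cite[Section~5.3.4]{Knuth} and developed by Yao~\cite{Yao}. It rests on the fact that a comparator can at most double the number of zeros needed to force a wire to 0. For nine inputs, exactly twenty comparators push this number past one of the levels $1$, $2$ and $4$, so we have to find five comparators that do not. We find them by running the same count for ones and for zeros together. Counting comparisons that help at both ends of the order is in the spirit of Pohl's bound for finding the maximum and the minimum~\cite{Pohl}. The parts that we believe to be new are Lemmas~\ref{lem:doubles}--\ref{lem:ends} and the way they are combined.

Section~\ref{sec:prelim} fixes the model and reduces ten inputs to nine. Section~\ref{sec:labels} introduces the labels and bounds the number of comparators that make progress at both ends. Section~\ref{sec:witness} finds, at each end, a comparator that makes no progress there. Section~\ref{sec:proof} adds up the counts, and Section~\ref{sec:concl} concludes.

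\section{Preliminaries on sorting networks}
\label{sec:prelim}

We view a network as a circuit whose comparators are executed in a fixed order. At each moment $n$ \emph{wires} are present, initially the inputs. A comparator replaces two of them by two new wires: its \emph{upper output}, carrying their maximum, and its \emph{lower output}, carrying their minimum. The network \emph{sorts} if the $n$ final wires, read in some fixed order, always carry the inputs in sorted order. This covers both standard and generalized networks.

The only results we take from the literature are the upper bounds: there are sorting networks with 25 comparators on 9 inputs (Floyd) and with 29 comparators on 10 inputs (Waksman); see \cite[Section~5.3.4]{Knuth}. As in~\cite{CCFS}, ten inputs are reduced to nine by Van Voorhis's argument~\cite{VV}.

\begin{lemma}\label{lem:vv}
$S(10)\ge S(9)+4$.
\end{lemma}
\begin{proof}
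The largest value leaves every comparator through the upper output. Its ten possible routes form a tree in which at most two branches join at a comparator, so one route contains at least four comparators. Fix the input of that route to $+\infty$ and replace the comparators on the route by plain connections. What remains sorts nine inputs.
\end{proof}

From now on we fix a smallest sorting network on nine inputs and feed it only zeros and ones. Each wire $w$ then computes a monotone Boolean function. We say that $w$ \emph{accepts} a set $X$ of inputs if it carries 1 when exactly the inputs in $X$ are 1, and that it \emph{rejects} $X$ otherwise. A \emph{pair} or \emph{triple of $w$} is a set of size two or three that $w$ accepts. Two facts will be used throughout.
\begin{itemize}
\item At every moment, a set $X$ is accepted by exactly $|X|$ wires.
\item No comparator has inputs $p,q$ with $p\le q$ everywhere, since it could be removed.
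\end{itemize}

The wire that accepts $\{x\}$ \emph{owns} $x$. The upper output of a comparator owns everything that its inputs owned, and the lower output owns nothing. The \emph{line} of $w$ consists of $w$, the upper output of the comparator that $w$ enters, the upper output of the next comparator, and so on. Every wire on the line of $w$ accepts all the sets that $w$ accepts.

\section{The two-label approach}
\label{sec:labels}

\subsection{Labelling the wires}

\begin{definition}[labels]
For a wire $w$, let $a(w)$ be the least number of ones in an input for which $w$ carries $1$, and let $b(w)$ be the least number of zeros in an input for which $w$ carries $0$. We call $w$ a \emph{$k$-wire} if $a(w)=k$. For a comparator $c$ with inputs $p$ and $q$, put $A(c)=a(p\wedge q)$ and $B(c)=b(p\vee q)$.
\end{definition}

The inputs have labels $(a,b)=(1,1)$, and the $k$-th largest output has labels $(k,10-k)$. At a comparator,
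\begin{align*}
a(p\vee q)&=\min\{a(p),a(q)\}, & \max\{a(p),a(q)\}&\le A(c)\le a(p)+a(q),\\
b(p\wedge q)&=\min\{b(p),b(q)\}, & \max\{b(p),b(q)\}&\le B(c)\le b(p)+b(q).
\end{align*}
Exchanging zeros with ones, and upper with lower outputs, gives the \emph{dual} sorting network, in which $a$ and $b$ change places. So each statement below has a dual.

\begin{lemma}\label{lem:overlap}
Suppose that $p$ and $q$ each accept some set of size $k$, and that every set of size $k$ is accepted by $p$ or by $q$. Then $a(p\wedge q)\le k+1$.
\end{lemma}
\begin{proof}
Pass from a set accepted by $p$ to a set accepted by $q$ by exchanging one element at a time. Along the way there are two equal or consecutive sets, one accepted by $p$ and the other by $q$. Both wires accept their union.
\end{proof}

\subsection{Crossing levels}

\begin{definition}[steps and lifts]
A comparator $c$ \emph{crosses $a$-level $k$} if both its inputs have $a\le k$ and $A(c)>k$; crossing a $b$-level is defined dually. For $k\in\{1,2\}$, a comparator that crosses $a$-level $k$ is a \emph{top $k$-step}, and one that crosses $b$-level $k$ is a \emph{bottom $k$-step}. A \emph{lift} is a comparator that crosses $b$-level $4$.
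\end{definition}

The top 1-steps are precisely the comparators between two 1-wires. Top steps have $A\le4$, and bottom steps have $B\le 4$. A comparator crosses at most one of the $a$-levels $1,2,4$, and at most one of the $b$-levels $1,2,4$.

\begin{lemma}\label{lem:levels}
Let $1\le k\le 8$. Exactly $9-k$ comparators cross $a$-level $k$, and exactly $k$ cross $b$-level $9-k$. The two families have the same last member $z_k$, and
\[A(z_k)=k+1,\qquad B(z_k)=10-k.\]
Just before $z_k$, the seven wires that are not its inputs consist of $k-1$ wires that accept every set of size $k$ and $8-k$ wires that accept none.
\end{lemma}
\begin{proof}
The wires with $a\le k$ are those that accept some $k$-set. Their number falls from $9$ to $k$; it drops by one at each crossing of $a$-level $k$ and does not change otherwise. Dually, the wires with $b\le 9-k$ are those that reject some $k$-set, and their number falls from $9$ to $9-k$. Each count reaches its final value exactly when all $k$-sets are accepted by the same wires, so this happens for both at the same comparator $z_k$.

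Just before $z_k$ the counts are $k+1$ and $10-k$. So exactly two wires accept some but not all $k$-sets, and these are the inputs of $z_k$. Another $k-1$ wires accept all $k$-sets, so each $k$-set is accepted by exactly one input of $z_k$. Lemma~\ref{lem:overlap} and its dual give the values of $A$ and $B$.
\end{proof}

In particular there are $8+7=15$ top steps, $15$ bottom steps and $5$ lifts, and $z_5$ is the last lift.

\subsection{Counting progress at both ends}

\begin{definition}[doubles and defects]
A \emph{double} is a comparator that is both a top step and a bottom step. A \emph{corner} is a wire with $a\le2$ and $b\le2$. A \emph{defect} is a comparator that is not a double and that is a top $1$-step, is a bottom $1$-step, or has fewer corner outputs than corner inputs. We write $D$ and $E$ for the numbers of doubles and of defects.
\end{definition}

As an example, take a network that begins by sorting three inputs with the comparators $(1,2);(2,3);(1,2)$. Their upper and lower outputs have labels $(1,2)$ and $(2,1)$, then $(1,3)$ and $(2,1)$, and finally $(2,2)$ and $(3,1)$. All three comparators are doubles, and the last two each use up one corner.

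\begin{lemma}\label{lem:doubles}
\begin{enumerate}
\item[(i)] $2D+E\le25$.
\item[(ii)] A top or bottom step that has a corner input is a double or a defect.
\item[(iii)] At least two top $1$-steps have $B\ge5$, and at least two bottom $1$-steps have $A\ge5$. Hence $E\ge4$ and $D\le10$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the upper output of a comparator is a corner, then both inputs have $b\le2$, and those with $a\le 2$, of which there is at least one, are corners. The dual holds for the lower output. So if one output is a corner then so is an input, and if both outputs are corners then so are both inputs. The number of corners therefore never increases. It starts at $9$ and ends at $0$.

(i) Both inputs of a double are corners. Its lower output is a corner unless it is a top 2-step, and its upper output is a corner unless it is a bottom 2-step. Suppose that $m$ top 1-steps and $m'$ bottom 1-steps are not doubles. Then the doubles together use up $(D-8+m)+(D-8+m')$ corners. If $\ell$ other comparators reduce the number of corners, we get $9\ge 2D-16+m+m'+\ell\ge 2D-16+E$.

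(ii) By duality, and the definition of a defect, we need only consider a top 2-step. Its lower output is not a corner, and its upper output is a corner only if both inputs are. So it reduces the number of corners.

(iii) One input wire of $z_1$ owns at least five of the nine inputs. The top 1-step that brought these together has $B\ge5$, and so does $z_1$. Neither is a bottom step, so both are defects. The two dual comparators have $A\ge5$, so they are not top steps and are different from the first two.
\end{proof}

\section{Finding comparators that make no progress}
\label{sec:witness}

Since $A(z_3)=4$ and $B(z_3)=7$, the comparator $z_3$ is usually neither a top step nor a bottom step. It can be a top step, however, and in this section we find a substitute for it when that happens.

\subsection{A witness at the top}

Call a wire \emph{big} if it accepts every triple, that is, if $b\ge7$. We note that
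\begin{equation}\label{eq:big}
B(c)\ge 7\quad\text{implies}\quad A(c)\le4 .
\end{equation}
Indeed, if one input of $c$ accepted no triple, then the other would be big and would dominate it everywhere. So Lemma~\ref{lem:overlap} applies with $k=3$.

\begin{definition}[witness]
A \emph{witness} is a comparator that has $A\le4$ and an input with $a\le2$, but is not a top step. A $3$-wire is \emph{absorbed} by the first comparator on its line whose other input has $a\le2$.
\end{definition}

An absorbing comparator is never a top step. If it absorbs $w$, it is therefore a witness whenever its other input is a 1-wire or has a pair that meets a triple of $w$.

\begin{lemma}\label{lem:witness}
If $z_3$ is a top step, then there is a witness $y$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $B(y)\ge7$.
\item[(b)] $y$ absorbs the lower output of a top $2$-step $h$ with $A(h)=3$ and $B(h)\ge7$.
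\item[(c)] At least three top $1$-steps have $B\ge7$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $A(z_3)=4$, the inputs $p_1,p_2$ of $z_3$ are 2-wires, and no pair of $p_1$ meets a pair of $p_2$. Let $V_i$ be the union of the pairs of $p_i$. Let $\Gamma$ be the graph on the nine inputs whose edges are the pairs rejected by both $p_1$ and $p_2$. Every non-edge lies inside one of the disjoint nonempty sets $V_1,V_2$. So $\Gamma$ is connected and its complement is not.

By Lemma~\ref{lem:levels}, just before $z_3$ two of the other wires are big and the remaining five have $a\ge4$. Both big wires accept every edge of $\Gamma$. No 3-wire is present at that moment, so every earlier 3-wire has been absorbed.

Let $c$ be the last comparator before $z_3$ whose upper output is big and whose lower output is not. Call these outputs $v$ and $t$, and let $u$ be the other big wire present just after $c$. Between $c$ and $z_3$, big wires are compared only with each other. We postpone any such comparisons until after $z_3$, which leaves the circuit unchanged, and we look only at the part of the network up to $z_3$. Now $u$ and $v$ stay untouched after $c$, and both accept every edge of $\Gamma$. Furthermore:
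\begin{quote}
$(*)$ After $c$, each triple is accepted by exactly one wire other than $u$ and $v$, and a pair is accepted by such a wire if and only if it is a non-edge.
\end{quote}
Since $a(v)\le2$, the comparator $c$ has an input with $a\le 2$. If $c$ is not a top step, then (a) holds with $y=c$, by~\eqref{eq:big}. So assume that it is one.

\medskip\noindent\emph{Case 1: $c$ is a top $2$-step.}
Each input of $c$ accepts some pair, and together they accept all edges of $\Gamma$. As $\Gamma$ is connected, some $x$ lies in a pair of each. Thus $A(c)=3$, and $x$ lies in a triple of $t$. So does every neighbour of $x$ in $\Gamma$, because one input of $c$ accepts the connecting edge and the other has a pair containing $x$.

Let $y$ absorb $t$, let $f$ be its other input, and let $x'$ belong to a pair of $f$. If $x'$ is $x$ or a neighbour of $x$, this pair meets a triple of $t$. Otherwise $\{x,x'\}$ is a non-edge, so just before $y$ it is accepted by a wire other than $u$ and $v$. By $(*)$ that wire is $f$, and again a pair of $f$ meets a triple of $t$. So $y$ is a witness, and (b) holds with $h=c$.

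\medskip\noindent\emph{Case 2: $c$ is a top $1$-step.}
Let $X$ be the set owned by $v$, and let $X'$ be its complement. The 2-wire $t$ accepts every pair with one element owned by each input of $c$. These pairs are non-edges and form a connected graph on $X$, so $X'\ne\emptyset$. After $c$, only $u$ and $v$ can own an input, since by $(*)$ that input would otherwise be isolated in $\Gamma$. So $u$ owns $X'$, and $u$ is the upper output of a comparator $c'$ preceding $c$. If $c'$ is not a top step, then (a) holds with $y=c'$. So assume that it is one.

Between $c'$ and $c$, every pair of a 2-wire lies inside $X'$. For suppose that such a pair contains $x\in X$. At that moment $X$ has at least two owners, so we can extend the pair to a triple that contains an element of $X$ with a different owner from $x$. This triple is accepted by the 2-wire, by the two owners and by $u$, which is one wire too many. After $c$, by $(*)$, no lower output has $a\le 3$ until $z_3$. Consequently every 2-wire present after $c'$ either has a pair inside $X'$ or lies on the line of $t$. In the latter case its pairs cover $X$. This gives:
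\begin{quote}
$(**)$ Let $w$ be a 3-wire created at $c'$ or later. If every element of $X'$ lies in a triple of $w$ that meets $X$, then the comparator absorbing $w$ is a witness.
\end{quote}

Suppose that $c'$ is a top 2-step. Then one of its inputs owns $X'$, and the other is a 2-wire whose pairs avoid $X'$, as otherwise $A(c')=2$. So $A(c')=3$ and $(**)$ applies to the lower output. Hence (b) holds with $h=c'$.

There remains the case where $c'$ is a top 1-step. Now $c'$, $c$ and $z_1$ are three top 1-steps with $B\ge7$, so any witness will do. Suppose that there is none. Then every comparator between a 2-wire and a wire with $a\le2$ is a top 2-step, and it has $A=3$ if the second wire is a 1-wire.

The lower output $t'$ of $c'$ is a 2-wire whose pairs cover $X'$. If its line met a 1-wire, that wire would own an element of $X$, and $(**)$ would apply to the lower output of that comparison. So the line of $t'$, like that of $t$, consists of 2-wires and reaches an input of $z_3$.

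Let $d$ be the last top 2-step with $A=3$ before $z_3$. We claim that every 2-wire $f$ that enters a comparator after $d$ lies on the line of $t$ or of $t'$, and that if there is no such $d$ then every 2-wire does. Indeed, the line of $f$ meets no 1-wire, so it reaches an input of $z_3$. A pair of $f$ meets a pair of $t$ or of $t'$. If $f$ were not on the corresponding line, the two lines would be compared, at $z_3$ at the latest, by a comparator with $A\le3$. This contradicts the choice of $d$ or $A(z_3)=4$, and proves the claim. The lower output of the first comparator of the network is a 2-wire on neither line, so $d$ exists.

Let $w$ be the lower output of $d$. The comparator absorbing $w$ is not a witness, so its other input is a 2-wire whose pairs meet no triple of $w$. By the claim, these pairs cover a set $Y\in\{X,X'\}$. Hence all triples of $w$ avoid $Y$.

Choose a triple $T$ of $w$. If one input of $d$ is a 1-wire, let $T$ consist of an element it owns and a pair of the other input; it owns neither element of this pair, since $A(d)=3$. In either case, some element of $T$ is owned by a wire that does not enter $d$. Just after $d$, the three wires accepting $T$ are this owner and the two outputs of $d$. Each of them either owns nothing or owns an element of $T$. No wire before $z_3$ owns elements of both $X$ and $X'$, so at this moment all owners of elements of $Y$ reject $T$.

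From then on, these owners are compared only with each other and with wires that have $a\ge4$. A comparison with a 2-wire would contradict the choice of $d$, and a comparison with a 3-wire would be a witness. So they all continue to reject $T$. But just before $z_3$ the set $Y$ is owned by $u$ or $v$, which accepts every triple. This contradiction completes the proof.
\end{proof}

\subsection{Combining the two ends}

Let $y^+$ be $z_3$ if $z_3$ is not a top step, and the witness of Lemma~\ref{lem:witness} otherwise. Define $y^-$ dually, starting from $z_6$. Thus
\[
A(y^+)\le4\text{ and $y^+$ is not a top step},\qquad
B(y^-)\le4\text{ and $y^-$ is not a bottom step}.
\]
It may happen that $y^+$ is a bottom step, that $y^-$ is a top step, or that the two coincide. Each of these coincidences costs a double.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item[(i)] If $y^+$ is a bottom step or $y^-$ is a top step, then $D\le9$. If both hold, then $D\le8$.
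\item[(ii)] If $y^+=y^-$, then $D\le9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the top end \emph{costly} if $y^+$ comes from case (c) of Lemma~\ref{lem:witness}, or from case (b) with an input of $h$ having $b\le2$. By Lemma~\ref{lem:doubles}, at least two defects are top steps with $B\ge5$, and at least three if the top end is costly. The dual holds for bottom steps with $A\ge5$. These two groups of defects are disjoint, and a defect with $A,B\le4$ belongs to neither. By Lemma~\ref{lem:doubles}(i), $E\ge6$ gives $D\le9$ and $E\ge8$ gives $D\le8$.

(i) Let $y^+$ be a bottom step. Then $B(y^+)\le4$, so $y^+$ is a witness from case (b) or (c). Both its inputs have $b\le2$, so one of them is a corner, and $y^+$ is a defect with $A,B\le4$. Since $b$ does not decrease along a line, in case (b) the lower output of $h$ has $b\le2$, and hence so does an input of $h$. So the top end is costly in both cases, and $E\ge6$. If $y^-$ is a top step as well, it differs from $y^+$, and we get $E\ge8$.

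(ii) Let $y=y^+=y^-$. Then $A(y),B(y)\le4$, so both ends are in case (b) or (c). If both are costly, then $E\ge6$. Otherwise we may assume by duality that the top end is not costly. Then the line from the lower output of $h$ to $y$ has $b\ge3$ throughout. Let $t$ be the input of $y$ on this line, so that $a(t)=3$ and $b(t)\ge3$. The other input of $y$ must have both $a\le2$ and $b\le2$, and neither output is a corner. So $y$ is a defect, and $E\ge6$ if the bottom end is costly.

Suppose that it is not. Then, dually, $t$ also lies on a route that starts at the upper output of a bottom 2-step $h'$, continues through lower outputs, and has $a\ge3$ throughout. If $t$ is an upper output, it must be that of $h'$. Then an input of $h'$ lies on the line from $h$ and has $b\ge3$, which is impossible for a bottom 2-step. If $t$ is a lower output, the dual contradiction arises at $h$.
\end{proof}

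\section{Proving that 9 inputs need 25 comparators}
\label{sec:proof}

\begin{theorem}
$S(9)=25$ and $S(10)=29$.
\end{theorem}
\begin{proof}
In view of Section~\ref{sec:prelim}, it suffices to show that our network has more than 24 comparators. Suppose that it does not. Duality exchanges $z_4$ and $z_5$, so we may assume that $z_5$ comes before $z_4$.

Call a comparator \emph{idle} if it is neither a bottom step nor a lift. There are $15$ bottom steps and $5$ lifts, so at most four comparators are idle.

\medskip\noindent\emph{High wires.}
Call a wire \emph{high} if it has $b\ge5$. Every comparator with a high input is idle. The comparator $z_1$ has a high input because $B(z_1)=9$. So does $z_4$, because $B(z_4)=6$ and it comes after the last lift. The comparator $y^-$ is idle and has no high input. Hence, apart from $z_1$ and $z_4$, at most one comparator has a high input. If there is one, we call it $g$.

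The number of high wires with $a\le2$ starts at $0$ and ends at $2$. It rises by one at each lift that has an input with $a\le2$. It falls only at a top 2-step with two high inputs, and then by one. Neither $z_1$ nor $z_4$ is a top 2-step. Therefore:
\begin{quote}
$(\dagger)$ At most three lifts have an input with $a\le2$. If there are three, then $g$ exists and is a top 2-step with two high inputs.
\end{quote}

\noindent\emph{The count.}
Let $K$ be the number of lifts that are top steps, so that $K\le3$ by $(\dagger)$. Let $R$ be the number of idle comparators, other than $z_4$, that are not top steps. Exactly $15-D-K$ top steps are idle, and $z_4$ is not one of them. So $(15-D-K)+1+R\le4$, that is,
\begin{equation}\label{eq:main}
(10-D)+(3-K)+R\le1 .
\end{equation}
All three terms are nonnegative. Either $y^-$ is counted by $R$, or it is a top step and $D\le9$ by Lemma~\ref{lem:ends}(i). It follows that $K=3$. By $(\dagger)$, every lift that has an input with $a\le2$ is then a top step, and $g$ is a top 2-step with two high inputs.

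\medskip\noindent\emph{The comparator $y^+$ is not a lift.}
Since $y^+$ is not a top step, it is enough to show that it has an input with $a\le2$. A witness has one by definition, so we need only show that $z_3$ has one.

Both outputs of $g$ are high. Let $w$ be one of them, and suppose that $a(w)\in\{2,3\}$. It cannot enter $z_1$, whose inputs are 1-wires. If it entered $z_4$, the other input would have $a\ge2$, because $A(z_4)=5$. The upper output of $z_4$ would then have $a\in\{2,3\}$ and $b=6$. Such a wire is not an output of the network, and it could enter neither $z_1$ nor the earlier comparator $g$, which is impossible. So $w$ enters no comparator and is an output of the network.

If $A(g)=4$, then both inputs of $g$ are 2-wires. Its upper output is then the second largest output of the network, which accepts every pair, and Lemma~\ref{lem:overlap} gives $A(g)\le3$. So $A(g)=3$, and the lower output of $g$ is the third largest output of the network, the only one with $b=7$.

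The upper output of $z_3$ also has $b=7$, so it must enter another comparator. This cannot be $z_4$, as $B(z_4)=6$. So it enters $z_1$ or $g$, and therefore has $a\le2$. The same is then true of one input of $z_3$.

\medskip\noindent\emph{The contradiction.}
We now know that $y^+$ is a bottom step or is counted by $R$; it is not $z_4$, since $A(y^+)\le 4$. Likewise $y^-$ is a top step or is counted by $R$. We apply Lemma~\ref{lem:ends}.
\begin{itemize}
\item If neither is counted by $R$, then $D\le8$.
\item If exactly one is counted, or if both are counted and they coincide, then $D\le9$ and $R\ge1$.
\item If both are counted and they differ, then $R\ge2$.
\end{itemize}
In every case $(10-D)+R\ge2$, contradicting~\eqref{eq:main}.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have proved that $S(9)=25$ and $S(10)=29$ without computation. The lower bound comes from counting wires whose labels lie in a few ranges, together with one structural lemma about the way a network separates its three largest inputs from the rest. The constants in the count are specific to nine inputs, and we leave open whether the method can replace the computer searches for eleven or more.

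\end{document}
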